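\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A short proof of the averaging principle for $G$-SDEs\\ with two time-scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Wang on singular perturbations of fully nonlinear degenerate parabolic PDEs with dissipative fast variables. The averaged generator is obtained from Fekete's lemma. Convergence follows by freezing the slow variable once and taking half-relaxed limits in which the fast variable may have size $o(1/\ep)$. The argument needs no ergodic backward equation, no time discretization and no equicontinuity estimate. It applies directly to continuous data of polynomial growth and gives locally uniform convergence.
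\end{abstract}

\textbf{Key words}: averaging principle, singular perturbation, $G$-Brownian motion, half-relaxed limits

\textbf{MSC-classification}: 60H10, 60H30, 35B25

\section{Introduction}

This paper concerns the averaging of slow-fast diffusions under Peng's $G$-expectation $\E$ (see \cite{P}). Let $B$ be a $d$-dimensional $G$-Brownian motion. For $(x,y)\in\R^n\times\R^l$ and $0<\ep\leq1$, let $(X,Y)=(X^{\ep,x,y},Y^{\ep,x,y})$ start from $(x,y)$ and solve the $G$-SDE
\begin{equation}\label{sde}
\begin{cases}
\displaystyle dX_t=\widetilde b(X_t,Y_t)dt+\sum_{i,j=1}^d\widetilde h_{ij}(X_t,Y_t)d\langle B^i,B^j\rangle_t+\widetilde\sigma(X_t,Y_t)dB_t,\\
\displaystyle dY_t=\frac1\ep\,\overline b(X_t,Y_t)dt+\frac1\ep\sum_{i,j=1}^d\overline h_{ij}(X_t,Y_t)d\langle B^i,B^j\rangle_t+\frac1{\sqrt\ep}\,\overline\sigma(X_t,Y_t)dB_t,
\end{cases}
\end{equation}
where $\widetilde h_{ij}=\widetilde h_{ji}$ and $\overline h_{ij}=\overline h_{ji}$. For $\varphi\in C(\R^n)$ of polynomial growth, put
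\begin{equation}\label{ue}
u^\ep(t,x,y):=\E[\varphi(X^{\ep,x,y}_t)].
\end{equation}
This is the viscosity solution, with initial value $\varphi$, of the singularly perturbed equation
\[
\partial_tu^\ep-G\left((\sigma^\ep)^\top D^2u^\ep\sigma^\ep+2[\langle h^\ep_{ij},Du^\ep\rangle]_{i,j=1}^d\right)-\langle b^\ep,Du^\ep\rangle=0,
\]
in which $b^\ep,h^\ep_{ij},\sigma^\ep$ are the coefficients of the pair $(X,Y)$. Under a dissipativity condition on the fast equation, Hu and Wang \cite{HW} proved that $u^\ep$ converges to the unique viscosity solution of an averaged PDE in the variables $(t,x)$. Our purpose is to give a simpler proof of their theorem under the same assumptions.

Averaging for classical diffusions goes back to Khasminskii \cite{Kh}. For fully nonlinear equations with periodic structure, Alvarez and Bardi \cite{AB} developed the perturbed test function method of Evans \cite{Ev}, while Buckdahn and Ichihara \cite{BI} used controlled backward SDEs (BSDEs). Borkar and Gaitsgory \cite{BG} averaged controlled diffusions through occupational measures, and \'Swi\c{e}ch \cite{S} treated control systems in Hilbert spaces by viscosity methods. Bardi and Kouhkouh \cite{BK} allowed unbounded data when the fast diffusion is uncontrolled and non-degenerate. In the $G$-framework, coefficients that oscillate in time were studied in \cite{HJW,Hou}. In \eqref{sde} the fast diffusion is non-periodic, may degenerate, has uncertain volatility, and shares its noise with the slow one. We know of no proof in this setting other than that of \cite{HW}.

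That proof constructs the averaged generator from an ergodic $G$-BSDE and extracts a limit of $u^\ep$ by equicontinuity. It then identifies the limit by Khasminskii's discretization with mesh $\ep(\ln\ep^{-1})^{1/4}$, and finally approximates general data by bounded Lipschitz data. We replace these steps with three observations.
\begin{enumerate}
\item The expected running cost of the frozen fast process is additive in time up to a bounded error. Fekete's lemma therefore gives the averaged generator, together with an error bound.
\item By dissipativity, the fast process stays within $O(\sqrt\delta)$ of its frozen version on all of $[0,\delta]$, however small $\ep$ is. A viscosity inequality involves only one short interval, so no mesh is needed.
\item The error on this interval depends on the fast variable only through $\ep(1+|y|)$, and the dynamics keeps this quantity small. Half-relaxed limits taken as $\ep(1+|y|)\to0$ thus pass through the dynamic programming principle, with no regularity estimate on $u^\ep$.
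\end{enumerate}

The ingredients have well-known origins. Half-relaxed limits are due to Barles and Perthame \cite{BP}. We combine them with a consistency estimate in the manner of Barles and Souganidis \cite{BS}, and versions for singular perturbations appear in \cite{AB,BK}. Subadditivity is a classical way of producing ergodic constants. Bounds on the freezing error that are uniform in $\ep$ are familiar in strong averaging, where they are applied on each cell of a mesh (see, e.g., \cite{LRSX}). From \cite{HW} we keep the formula for the averaged generator, the use of dynamic programming, the standard It\^o computation in Lemma \ref{fast}, and the coupling argument behind the comparison theorem. Our contribution is the shorter route through the three observations. No result of \cite{HW} is assumed: we use only basic $G$-stochastic calculus and, for comparison, the Crandall--Ishii lemma.

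Section 2 lists the facts we need about $G$-SDEs. In section 3 we construct the averaged PDE and state the main results, which are proved in section 4. The appendix contains the comparison theorem.

\section{Formulation of the problem}

We write $\mathbb S(d)$ for the symmetric $d\times d$ matrices. Constants $C$ depend only on $G$, the dimensions, and the numbers $L_1,L_2,\eta$ in the assumptions below. Further dependence is written $C(\alpha)$ or stated in words. No constant depends on $\ep$ or on $y$.

\subsection{The probabilistic setup}

Let $G:\mathbb S(d)\to\R$ be monotone and sublinear, and let $B$ be the canonical process on the $G$-expectation space. The set
\[
\Gamma:=\left\{\gamma\in\mathbb S(d):\ \tfrac12\tr[\gamma A]\leq G(A)\ \text{for all }A\in\mathbb S(d)\right\}
\]
is compact and consists of non-negative matrices. The following facts are standard; see \cite{DHP}, Chapters 3 and 5 of \cite{P}, and section 2 of \cite{HJL}.

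\begin{description}
\item[(G1)] We have $\E=\sup_{P\in\mathcal P}E_P$ for a family $\mathcal P$ of probability measures. Under each $P\in\mathcal P$, the process $B$ is a continuous martingale, $G$-It\^o integrals are It\^o integrals, and $d\langle B\rangle_t=\gamma_tdt$ with $\gamma_t\in\Gamma$.
\item[(G2)] The process $(\ep^{-1/2}B_{\ep t})_{t\geq0}$ is a $G$-Brownian motion. Consequently, driving a $G$-SDE with Lipschitz coefficients by it instead of $B$ does not change the distribution of the solution under $\E$.
\item[(G3)] A $G$-SDE with time-independent Lipschitz coefficients has a unique solution $Z=Z^z$ starting from $z$, and $\E[|Z^z_t|^m]/(1+|z|^m)$ is bounded in $z$ and $t\leq T$ for all $m\geq2$ and $T>0$. For $0\leq t_1\leq\dots\leq t_k$, $s\geq0$ and bounded Lipschitz $f$, the Markov property holds:
\[
\E[f(Z_{t_1},\dots,Z_{t_k},Z_{t_k+s})]=\E\Big[\E[f(z_1,\dots,z_k,Z^{z_k}_s)]_{(z_1,\dots,z_k)=(Z_{t_1},\dots,Z_{t_k})}\Big].
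\]
\end{description}

The last identity extends to continuous $f$ of polynomial growth. Indeed, for some $m$ there are bounded Lipschitz $f_j$ with $|f-f_j|\leq(1+|\cdot|^m)/j$, and the moment bound lets us pass to the limit.

By (G1), we may apply It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality under each $P$, and adding a square integrable $dB$-integral does not change a $G$-expectation. We write $\|\xi\|:=\E[|\xi|^2]^{1/2}$ and use $\E[\xi]-\E[\xi']\leq\E[\xi-\xi']$ without comment.

\subsection{$G$-SDE with two time-scales}

The first assumption is the Lipschitz condition.
\begin{description}
\item[(H1)] Each of $\widetilde b,\widetilde h_{ij},\widetilde\sigma,\overline b,\overline h_{ij},\overline\sigma$ is $L_1$-Lipschitz on $\R^n\times\R^l$ and has norm at most $L_1$ at the origin.
\end{description}
By (G3), the system \eqref{sde} is then well posed, and the function \eqref{ue} satisfies the dynamic programming principle
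\begin{equation}\label{dpp}
u^\ep(t,x,y)=\E\left[u^\ep(t-\delta,X^{\ep,x,y}_\delta,Y^{\ep,x,y}_\delta)\right],\qquad 0\leq\delta\leq t.
\end{equation}
For $\gamma\in\Gamma$, set
\[
\widetilde\beta(x,y,\gamma):=\widetilde b(x,y)+\sum_{i,j}\gamma_{ij}\widetilde h_{ij}(x,y),\qquad
\overline\beta(x,y,\gamma):=\overline b(x,y)+\sum_{i,j}\gamma_{ij}\overline h_{ij}(x,y),
\]
and $|\sigma|_\gamma^2:=\tr[\sigma\gamma\sigma^\top]$. We shall consider the fast equation with an input $\xi$:
\begin{equation}\label{input}
dY_t=\ep^{-1}\overline\beta(\xi_t,Y_t,\gamma_t)dt+\ep^{-1/2}\overline\sigma(\xi_t,Y_t)dB_t,\qquad Y_0=y.
\end{equation}
The input will always be a constant or the slow component of \eqref{sde}, so all processes have moments of every order. We denote by $\overline Y^{x,y}$ the solution for $\xi\equiv x$ and $\ep=1$.

\section{The averaging principle}

The other two assumptions of \cite{HW} are dissipativity of the fast equation and a growth bound on the slow coefficients.
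\begin{description}
\item[(H2)] For some $\eta>0$ and all $x,y,y'$, with the notation $\Delta c:=c(x,y)-c(x,y')$,
\[
G\left((\Delta\overline\sigma)^\top\Delta\overline\sigma+2[\langle y-y',\Delta\overline h_{ij}\rangle]_{i,j=1}^d\right)+\langle y-y',\Delta\overline b\rangle\leq-\eta|y-y'|^2.
\]
\item[(H3)] Each of $\widetilde b(x,y),\widetilde h_{ij}(x,y),\widetilde\sigma(x,y)$ has norm at most $L_2(1+|x|)$.
\end{description}
Assumptions (H1)--(H3) are in force from now on. Dissipativity enters only through the next lemma.

\begin{lemma}\label{fast}
Let $Y,Y'$ solve \eqref{input} with the same $\ep$, inputs $\xi,\xi'$ and initial values $y,y'$. Then, for all $t\geq0$,
\begin{description}
\item[(i)] $\|Y_t-Y'_t\|\leq e^{-\eta t/(2\ep)}|y-y'|+C\sup_{s\leq t}\|\xi_s-\xi'_s\|$,
\item[(ii)] $\|Y_t\|\leq|y|+C(1+\sup_{s\leq t}\|\xi_s\|)$.
\end{description}
\end{lemma}

\begin{proof}
The difference $Z:=Y-Y'$ satisfies
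\[
dZ=\ep^{-1}(\Delta\overline\beta+r)dt+\ep^{-1/2}(\Delta\overline\sigma+\rho)dB,
\]
where $\Delta$ is the increment from $(\xi,Y')$ to $(\xi,Y)$, and $|r|+|\rho|\leq C\kappa$ with $\kappa:=|\xi-\xi'|$. Since $\gamma_t\in\Gamma$, (H2) gives $2\langle Z,\Delta\overline\beta\rangle+|\Delta\overline\sigma|_\gamma^2\leq-2\eta|Z|^2$. Hence, by (H1) and Young's inequality,
\[
2\langle Z,\Delta\overline\beta+r\rangle+|\Delta\overline\sigma+\rho|^2_\gamma\leq-2\eta|Z|^2+C(\kappa|Z|+\kappa^2)\leq-\eta|Z|^2+C\kappa^2.
\]
It\^o's formula for $e^{\eta t/\ep}|Z_t|^2$ now yields
\[
\|Z_t\|^2\leq e^{-\eta t/\ep}|Z_0|^2+\frac C\ep\int_0^te^{-\eta(t-s)/\ep}\|\kappa_s\|^2ds\leq e^{-\eta t/\ep}|Z_0|^2+C\sup_{s\leq t}\|\kappa_s\|^2,
\]
which proves (i). For (ii), use the same computation with $0$ in place of $Y'$, so that $r=\overline\beta(\xi,0,\gamma)$, $\rho=\overline\sigma(\xi,0)$ and $\kappa=1+|\xi|$.
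\end{proof}

For $q=(x,p,A)\in\R^n\times\R^n\times\mathbb S(n)$, define
\begin{align*}
g(q,y,\gamma)&:=\langle p,\widetilde\beta(x,y,\gamma)\rangle+\tfrac12\tr\left[A\,\widetilde\sigma(x,y)\gamma\,\widetilde\sigma(x,y)^\top\right],\\
V(t,q,y)&:=\E\left[\int_0^tg(q,\overline Y^{x,y}_s,\gamma_s)ds\right].
\end{align*}
Written out, $g\,ds=\langle p,\widetilde b\rangle ds+\sum_{i,j}\big(\langle p,\widetilde h_{ij}\rangle+\frac12(\widetilde\sigma^\top A\widetilde\sigma)_{ij}\big)d\langle B^i,B^j\rangle_s$. So the limit in the next lemma is the averaged generator of \cite{HW}. From (H1) and (H3) we have
\begin{align}
|g(q,y,\gamma)|&\leq C\left((1+|x|)|p|+(1+|x|)^2|A|\right),\label{gb}\\
|g(q,y,\gamma)-g(q',y',\gamma)|&\leq C(1+|q|+|q'|)^2\left(|q-q'|+|y-y'|\right).\label{gl}
\end{align}

\begin{lemma}\label{erg}
The limit $\tG(q):=\lim_{t\to\infty}V(t,q,y)/t$ exists and does not depend on $y$. Moreover, for $|q|\leq R$, $t\geq0$ and $y\in\R^l$,
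\[
|V(t,q,y)-t\,\tG(q)|\leq C(R)(1+|y|).
\]
\end{lemma}

\begin{proof}
By \eqref{gl} and Lemma \ref{fast}(i), for $|q|,|q'|\leq R$,
\begin{equation}\label{Vl}
|V(t,q,y)-V(t,q',y')|\leq C(R)\left(t|q-q'|+|y-y'|\right).
\end{equation}
The pair $(\overline Y^{x,y},\int_0^\cdot g\,ds)$ solves a $G$-SDE whose coefficients are Lipschitz, because $\widetilde\sigma(x,\cdot)$ is bounded. Its Markov property gives
\[
V(t+s,q,0)=\E\left[\int_0^tg(q,\overline Y^{x,0}_r,\gamma_r)dr+V(s,q,\overline Y^{x,0}_t)\right].
\]
Put $a(t):=V(t,q,0)$. By \eqref{Vl} and Lemma \ref{fast}(ii), there is $K=K(R)$ such that
\[
|a(t+s)-a(t)-a(s)|\leq C(R)\|\overline Y^{x,0}_t\|\leq K,\qquad s,t\geq0.
\]
Thus $K+a$ and $K-a$ are subadditive, and $|a(t)|\leq C(R)t$ by \eqref{gb}. Fekete's lemma says that $c(t)/t\to\inf_{s>0}c(s)/s$ for every locally bounded subadditive function $c$ on $[0,\infty)$. Applied to $K\pm a$, it shows that $a(t)/t$ has a finite limit $\tG(q)$ and that $\pm t\,\tG(q)\leq K\pm a(t)$. This is the claim for $y=0$, and \eqref{Vl} extends it to all $y$.
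\end{proof}

The generator $\tG$ inherits from $g$ the properties needed for comparison.

\begin{lemma}\label{prop}
\begin{description}
\item[(i)] $\tG$ is continuous, sublinear in $(p,A)$ and non-decreasing in $A$, and $|\tG|$ obeys the bound \eqref{gb}.
\item[(ii)] Let $\alpha>0$ and $p=\alpha(x-x')$, and let $A,A'\in\mathbb S(n)$ satisfy
\begin{equation}\label{mat}
\langle Av,v\rangle-\langle A'v',v'\rangle\leq3\alpha|v-v'|^2\quad\text{for all }v,v'\in\R^n.
\end{equation}
Then $\tG(x,p,A)-\tG(x',p,A')\leq C\alpha|x-x'|^2$.
\end{description}
\end{lemma}

\begin{proof}
Continuity follows from \eqref{Vl}. The rest of (i) holds because $g$ is linear in $(p,A)$, is non-decreasing in $A$ and satisfies \eqref{gb}. For (ii), apply \eqref{mat} to corresponding columns of $\widetilde\sigma(x,y)\gamma^{1/2}$ and $\widetilde\sigma(x',y')\gamma^{1/2}$, and sum over the columns. With (H1), this gives
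\[
g(x,p,A,y,\gamma)-g(x',p,A',y',\gamma)\leq C\alpha\left(|x-x'|^2+|y-y'|^2\right).
\]
Since $\|\overline Y^{x,0}_s-\overline Y^{x',0}_s\|\leq C|x-x'|$ by Lemma \ref{fast}(i), we get
$V(t,x,p,A,0)-V(t,x',p,A',0)\leq C\alpha|x-x'|^2t$. Divide by $t$ and let $t\to\infty$.
\end{proof}

The averaged PDE is
\begin{equation}\label{pde}
\begin{cases}
\partial_t\widetilde u-\tG(x,D\widetilde u,D^2\widetilde u)=0,& t>0,\ x\in\R^n,\\
\widetilde u(0,x)=\varphi(x),& x\in\R^n.
\end{cases}
\end{equation}
Viscosity solutions are understood as in \cite{CIL}. Since $\tG$ is continuous, it suffices to use $C^\infty$ test functions. Polynomial growth means polynomial growth in $x$, uniformly on bounded time intervals. We can now state the main theorem (Theorem 3.6 of \cite{HW}).

\begin{theorem}\label{main}
Assume \emph{(H1)--(H3)}, and let $\varphi\in C(\R^n)$ have polynomial growth. Then \eqref{pde} has a viscosity solution $\widetilde u$ of polynomial growth, which is unique in this class on every time interval $[0,T]$. Moreover,
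\[
\lim_{\ep\to0}u^\ep(t,x,y)=\widetilde u(t,x),
\]
locally uniformly in $(t,x,y)\in[0,\infty)\times\R^n\times\R^l$.
\end{theorem}

The convergence of finite dimensional distributions (Theorem 3.9 of \cite{HW}) is a consequence.

\begin{theorem}\label{fdd}
Assume \emph{(H1)--(H3)}. Let $0\leq t_1\leq\dots\leq t_k$, and let $\varphi^0\in C(\R^{kn})$ have polynomial growth. Then the limits
\[
\varphi^{k-i}(x^1,\dots,x^i):=\lim_{\ep\to0}\E\left[\varphi^{k-i-1}\big(x^1,\dots,x^i,X^{\ep,x^i,0}_{t_{i+1}-t_i}\big)\right],\qquad i=k-1,\dots,1,
\]
exist, and for all $(x,y)$,
\[
\lim_{\ep\to0}\E\left[\varphi^0(X^{\ep,x,y}_{t_1},\dots,X^{\ep,x,y}_{t_k})\right]=\lim_{\ep\to0}\E\left[\varphi^{k-1}(X^{\ep,x,y}_{t_1})\right].
\]
\end{theorem}

\begin{remark}{\upshape
In \cite{HW} it is also assumed that $l=n$ and that $G$ is non-degenerate, the latter for the sake of the $G$-BSDEs. We use neither condition.
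}\end{remark}

\section{The proof of the main results}

We begin with the moment bounds. Throughout, $(X,Y)$ is the solution of \eqref{sde}.

\begin{lemma}\label{mom}
For $m\geq2$ and $0\leq t\leq T$,
\[
\E[|X_t-x|^m]\leq C(m,T)(1+|x|^m)\,t^{m/2}\qquad\text{and}\qquad\|Y_t\|\leq|y|+C(T)(1+|x|).
\]
\end{lemma}

\begin{proof}
The function $f(t):=\E[|X_t-x|^m]$ is locally bounded by (G3). By (H3) and the BDG and H\"older inequalities,
\[
f(t)\leq C(m,T)\,t^{m/2-1}\int_0^t\left(1+|x|^m+f(s)\right)ds.
\]
Gronwall's inequality gives $f\leq C(m,T)(1+|x|^m)$, and inserting this on the right gives the first bound. The second then follows from Lemma \ref{fast}(ii).
\end{proof}

All the averaging takes place in the next lemma. We write $H\psi:=\partial_t\psi-\tG(x,D\psi,D^2\psi)$.

\begin{lemma}\label{step}
Let $\psi$ be a polynomial in $(t,x)$. For $|t|+|x|\leq R$, $y\in\R^l$ and $\delta,\ep\in(0,1]$,
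\[
\left|\E[\psi(t-\delta,X_\delta)]-\psi(t,x)+\delta H\psi(t,x)\right|\leq C(\psi,R)\left(\delta^{3/2}+\ep(1+|y|)\right).
\]
\end{lemma}

\begin{proof}
Constants here may depend on $\psi$ and $R$. Put $q_s:=(X_s,D\psi(t-s,X_s),D^2\psi(t-s,X_s))$. By It\^o's formula,
\[
\E[\psi(t-\delta,X_\delta)]-\psi(t,x)=\E\left[\int_0^\delta\big(g(q_s,Y_s,\gamma_s)-\partial_t\psi(t-s,X_s)\big)ds\right].
\]
Let $Y'$ solve \eqref{input} with the same $\ep$ and $y$, but with the constant input $x$. By Lemmas \ref{mom} and \ref{fast}(i),
\[
\|X_s-x\|+\|Y_s-Y'_s\|\leq C\sqrt\delta,\qquad s\leq\delta.
\]
By \eqref{gl}, the integrand above differs from $g(q_0,Y'_s,\gamma_s)-\partial_t\psi(t,x)$ by at most
\[
C(1+|X_s|^k)\left(s+|X_s-x|+|Y_s-Y'_s|\right)
\]
for some $k=k(\psi)$. By the Cauchy--Schwarz inequality and Lemma \ref{mom}, this has $G$-expectation at most $C\sqrt\delta$. Hence
\[
\left|\E[\psi(t-\delta,X_\delta)]-\psi(t,x)+\delta\,\partial_t\psi(t,x)-\E\left[\int_0^\delta g(q_0,Y'_s,\gamma_s)ds\right]\right|\leq C\delta^{3/2}.
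\]
The process $(Y'_{\ep r})_{r\geq0}$ solves the equation of $\overline Y^{x,y}$ driven by $\ep^{-1/2}B_{\ep r}$, whose quadratic variation has density $\gamma_{\ep r}$. By (G2), the last expectation therefore equals $\ep V(\delta/\ep,q_0,y)$. By Lemma \ref{erg}, this differs from $\delta\,\tG(q_0)$ by at most $C\ep(1+|y|)$.
\end{proof}

Now fix $\varphi$, and an integer $m\geq2$ such that $\varphi(x)/(1+|x|^m)$ is bounded. By Lemma \ref{mom},
\begin{equation}\label{growth}
|u^\ep(t,x,y)|\leq C(\varphi,T)(1+|x|^m),\qquad t\leq T.
\end{equation}
Define the half-relaxed limits
\[
u^*(t,x):=\limsup_{\substack{(s,z)\to(t,x)\\ \ep(1+|y|)\to0}}u^\ep(s,z,y),\qquad
u_*(t,x):=\liminf_{\substack{(s,z)\to(t,x)\\ \ep(1+|y|)\to0}}u^\ep(s,z,y).
\]
Here $\ep$ and $y$ both vary: $u^*(t,x)$ is the limit as $r\downarrow0$ of the supremum of $u^\ep(s,z,y)$ over all $(\ep,s,z,y)$ with $s\geq0$ and $|s-t|+|z-x|+\ep(1+|y|)<r$. The functions $u^*$ and $-u_*$ are upper semicontinuous and of polynomial growth, and $u_*\leq u^*$.

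\begin{lemma}\label{visc}
The function $u^*$ is a viscosity subsolution and $u_*$ is a viscosity supersolution of \eqref{pde}, with $u^*(0,\cdot)=u_*(0,\cdot)=\varphi$.
\end{lemma}

\begin{proof}
We argue in three steps.

\textbf{Step 1} (The initial condition). Fix $x$ and $\theta>0$. There is a constant $N$ such that $|\varphi(w)-\varphi(x)|\leq\theta+N|w-x|^m$ for all $w$. Thus
\[
|u^\ep(s,z,y)-\varphi(x)|\leq\theta+N\,\E[|X^{\ep,z,y}_s-x|^m].
\]
By Lemma \ref{mom}, the last term tends to $0$ as $(s,z)\to(0,x)$, uniformly in $\ep$ and $y$. So $u^*(0,x)=u_*(0,x)=\varphi(x)$.

\textbf{Step 2} (A global upper bound). Let $\phi$ be smooth, with $\phi(t,x)=u^*(t,x)$ and $\phi\geq u^*$ on a closed ball $\mathcal K\subset(0,T)\times\R^n$ centred at $(t,x)$. Let $\psi(s,z)$ be the third order Taylor polynomial of $\phi$ at $(t,x)$ plus $M(\varrho^4+\varrho^{2m})$, where $\varrho^2:=|s-t|^2+|z-x|^2$. Then $\psi$ is a polynomial, and $\psi=\phi$ and $H\psi=H\phi$ at $(t,x)$. Choose $M$ so large that $\psi\geq\phi$ on $\mathcal K$ and that, outside $\mathcal K$, $\psi(s,z)$ exceeds the bound $C(\varphi,T)(1+|z|^m)$ of \eqref{growth}.

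We claim that for every $\theta>0$ there is $N$ such that
\begin{equation}\label{global}
u^\ep(s,z,y)\leq\psi(s,z)+\theta+N\ep(1+|y|)\qquad\text{for all $s\in[0,T]$ and all $\ep,z,y$.}
\end{equation}
Otherwise, for each $j\in\mathbb N$, some $(\ep_j,s_j,z_j,y_j)$ violates \eqref{global} with $N=j$. Then $(s_j,z_j)\in\mathcal K$. On $\mathcal K$ the functions $u^\ep-\psi$ are uniformly bounded by \eqref{growth}, so $\ep_j(1+|y_j|)\to0$. At a limit point of $(s_j,z_j)$ we then have $u^*\geq\psi+\theta$. This contradicts $u^*\leq\phi\leq\psi$ on $\mathcal K$.

\textbf{Step 3} (The viscosity inequalities). Fix $0<\delta<\min(t,1)$, let $(s,z)$ be close to $(t,x)$, and start $(X,Y)$ from $(z,y)$. By \eqref{dpp} and \eqref{global}, and then Lemmas \ref{step} and \ref{mom},
\begin{align*}
u^\ep(s,z,y)&\leq\E[\psi(s-\delta,X_\delta)]+\theta+N\ep(1+\|Y_\delta\|)\\
&\leq\psi(s,z)-\delta H\psi(s,z)+C\delta^{3/2}+\theta+C(1+N)\,\ep(1+|y|),
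\end{align*}
where $C=C(\psi,T,x)$. Take the upper limit that defines $u^*(t,x)$. Since $H\psi$ is continuous and $u^*(t,x)=\psi(t,x)$, we obtain
\[
\delta H\phi(t,x)\leq C\delta^{3/2}+\theta.
\]
Letting $\theta\to0$, dividing by $\delta$ and letting $\delta\to0$ gives $H\phi(t,x)\leq0$.

If instead $\phi$ touches $u_*$ from below, subtract $M(\varrho^4+\varrho^{2m})$ in the definition of $\psi$. Step 2 then gives $\psi\leq u^\ep+\theta+N\ep(1+|y|)$, so by \eqref{dpp},
\[
\E[\psi(s-\delta,X_\delta)]\leq u^\ep(s,z,y)+\theta+N\ep(1+\|Y_\delta\|).
\]
The estimate of Lemma \ref{step} is two-sided. Taking the lower limit thus gives $-\delta H\phi(t,x)\leq C\delta^{3/2}+\theta$, and hence $H\phi(t,x)\geq0$.
\end{proof}

The two theorems now follow.

\medskip
\begin{proof}[The proof of Theorem \ref{main}]
By Lemma \ref{visc} and the comparison theorem (Lemma \ref{comp}), $u^*\leq u_*$. Hence $\widetilde u:=u^*=u_*$ is a continuous viscosity solution of \eqref{pde} of polynomial growth. Lemma \ref{comp} also gives uniqueness. By the definition of $u^*$ and $u_*$, we have $u^{\ep_j}(t_j,x_j,y_j)\to\widetilde u(t,x)$ whenever $\ep_j\to0$ and $(t_j,x_j,y_j)\to(t,x,y)$. This is locally uniform convergence.
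\end{proof}

\begin{proof}[The proof of Theorem \ref{fdd}]
For $k\geq2$ and $w=(x^1,\dots,x^{k-1})$, put
\[
\Phi^\ep(w,y'):=\E\left[\varphi^0\big(w,X^{\ep,x^{k-1},y'}_{t_k-t_{k-1}}\big)\right].
\]
Adjoining $w$ to the slow variable, with zero coefficients, preserves (H1)--(H3). Theorem \ref{main} for this larger system shows that $\Phi^\ep(w,y')$ converges locally uniformly to a continuous function $\varphi^1(w)$. By Lemma \ref{mom}, $|\Phi^\ep|+|\varphi^1|\leq K(1+|w|^m)$ for some $K,m$ independent of $\ep$ and $y'$. With $W:=(X_{t_1},\dots,X_{t_{k-1}})$, the Markov property gives, for every $R>0$,
\begin{align*}
\left|\E[\varphi^0(W,X_{t_k})]-\E[\varphi^1(W)]\right|&\leq\E\left[|\Phi^\ep(W,Y_{t_{k-1}})-\varphi^1(W)|\right]\\
&\leq\sup_{|w|+|y'|\leq R}|\Phi^\ep-\varphi^1|+\frac KR\,\E\left[(1+|W|^m)(|W|+|Y_{t_{k-1}}|)\right].
\end{align*}
The last expectation is bounded in $\ep$ by Lemma \ref{mom}. Letting $\ep\to0$ and then $R\to\infty$ reduces the assertion from $k$ to $k-1$. The case $k=1$ is Theorem \ref{main}.
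\end{proof}

\appendix
\section{Appendix: Comparison theorem for the averaged PDE}

We use the parabolic Crandall--Ishii lemma (Theorem 8.3 of \cite{CIL}) in the following form. Let $F_1,F_2$ be continuous, and let $u$ and $-v$ be upper semicontinuous on $(0,T)\times\R^n$, with $\partial_tu\leq F_1(x,Du,D^2u)$ and $\partial_tv\geq F_2(x,Dv,D^2v)$ in the viscosity sense. Suppose that $u(t,x)-v(t,x')-\frac\alpha2|x-x'|^2$ attains its maximum at $(t,x,x')$, and put $p=\alpha(x-x')$. Then there are $a\in\R$ and $A,A'\in\mathbb S(n)$ satisfying \eqref{mat} such that
\[
F_2(x',p,A')\leq a\leq F_1(x,p,A).
\]

\begin{lemma}\label{comp}
Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution of the equation in \eqref{pde}, both of polynomial growth on $[0,T)\times\R^n$. If $u(0,\cdot)\leq v(0,\cdot)$, then $u\leq v$.
\end{lemma}

\begin{proof}
Take $m\geq2$ such that $(|u|+|v|)/(1+|x|^m)$ is bounded, and put
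\[
\chi(t,x):=e^{\lambda t}(1+|x|^2)^m+(T-t)^{-1}.
\]
Since $\tG$ obeys \eqref{gb}, we can fix $\lambda>0$ so large that $H\chi\geq T^{-2}$. For $\theta>0$, let $u_\theta:=u-\theta\chi$ and $v_\theta:=v+\theta\chi$. By the sublinearity of $\tG$,
\[
Hu_\theta\leq-\theta T^{-2}\qquad\text{and}\qquad Hv_\theta\geq\theta T^{-2}
\]
in the viscosity sense.

Suppose that $u>v$ somewhere, and fix $\theta$ with $\mu:=\sup(u_\theta-v_\theta)>0$. By the growth of $\chi$, the function $u_\theta(t,x)-v_\theta(t,x')-\frac\alpha2|x-x'|^2$ attains its maximum at a point $(t_\alpha,x_\alpha,x'_\alpha)$ of a compact subset of $[0,T)\times\R^{2n}$ that does not depend on $\alpha>0$. The maximum is at least $\mu$, so $\alpha|x_\alpha-x'_\alpha|^2$ is bounded. Along a sequence $\alpha\to\infty$, these points therefore converge to some $(t_0,x_0,x_0)$. By upper semicontinuity,
\[
\mu+\limsup\tfrac\alpha2|x_\alpha-x'_\alpha|^2\leq(u_\theta-v_\theta)(t_0,x_0)\leq\mu.
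\]
Hence $\alpha|x_\alpha-x'_\alpha|^2\to0$. Also $t_0>0$, because $u_\theta<v_\theta$ at $t=0$. For large $\alpha$ in the sequence, the Crandall--Ishii lemma and Lemma \ref{prop}(ii) give
\[
2\theta T^{-2}\leq\tG(x_\alpha,p,A)-\tG(x'_\alpha,p,A')\leq C\alpha|x_\alpha-x'_\alpha|^2.
\]
The right side tends to $0$, which is a contradiction.
\end{proof}

\end{document}
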